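\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dB}{\dot{B}}
\newcommand{\iTheta}{\varTheta_*}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\up}{\uparrow}
\newcommand{\Part}[1]{\smallskip\noindent\underline{Part #1}.}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Real interpolation of $B_w^u$-function spaces\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

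\begin{document}
\maketitle

\begin{abstract}
We compute the $K$-functional and the real interpolation spaces for two
$B_w^u$-function spaces built on the same Lebesgue, Morrey, Campanato or more
general space, with arbitrary weights and exponents. We give a necessary and
sufficient condition for the interpolation space to be again a
$B_w^u$-function space. This contains the theorem of Nakai and Sobukawa, in
which the weights are doubling and their quotient grows at least like a power.
As an application we characterize the weights for which fractional maximal
operators are bounded on $B_w^u$-Morrey spaces.
\end{abstract}

\section{Introduction}\label{s:intro}

Our aim is to find the real interpolation spaces between $B_w^u$-function
spaces without regularity assumptions on the weights, and to decide exactly
when they stay in the same scale.

Let $Q_r\subset\R^n$ be the cube $(-r,r)^n$ or the ball $\{|x|<r\}$, and let a
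quasi-normed function space $E(Q_r)$ be given for every $r>0$. Nakai and
Sobukawa~\cite{NS} defined $\dB_w^u(E)$, $0<u\le\infty$, by the quasi-norm
\begin{equation}\label{norm}
 \|f\|_{\dB_w^u(E)}=\big\|w(r)\|f\|_{E(Q_r)}\big\|_{L^u((0,\infty),dr/r)},
\end{equation}
and $B_w^u(E)$ by integrating over $[1,\infty)$ only. The scale contains the
$B_\sigma$-spaces of \cite{KMNS}, where $w(r)=r^{-\sigma}$ and $u=\infty$, and
the local Morrey-type spaces of Burenkov and Guliyev~\cite{BG}, where $E=L^p$.
For families with the restriction and decomposition properties, and for
function parameters $\Theta$ in the class $\iTheta$ (see
Section~\ref{s:def}), the main theorem of \cite{NS} states that
\begin{equation}\label{NS}
 (\dB_{w_0}^{u_0}(E),\dB_{w_1}^{u_1}(E),\Theta)_u=\dB_w^u(E),
 \qquad w=w_0\,\Theta(w_1/w_0),
\end{equation}
together with a non-homogeneous version. It has three hypotheses on the
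weights. For some $\delta>0$,
\begin{itemize}
\item[(H1)] $w_0$ and $w_1$ are almost decreasing and doubling;
\item[(H2)] $w_i(r)r^{\delta}$ is almost decreasing unless $u_i=u=\infty$;
\item[(H3)] $r^{-\delta}w_0(r)/w_1(r)$ is almost increasing, possibly after
the indices are interchanged.
\end{itemize}

For $E=L^p$ and power weights, \eqref{NS} is due to Burenkov and
Nursultanov~\cite{BN}. It was extended in \cite{BDN,BNC} to scales generated
by the powers of one fixed function, and in \cite{BNC} to abstract spaces
defined by an operator with values in the cone of nondecreasing functions.
Sawano~\cite{Sawano} supplemented \cite{NS} for $B_\sigma$-spaces over
lattices, and the complex method was treated in \cite{HNSS}. For the closely
related Ces\`aro and Copson spaces, see \cite{AM,KT,LM}. A recent formula for
the $K$-functional of weighted Lorentz-type spaces, under a monotonicity
condition of the same kind as (H3), is in \cite{GNPT}.

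We remove (H1), (H2) and (H3). The objects that interpolate are then the tails
\[
 W(r)=\|w\|_{L^u((r,\infty),dt/t)}
\]
instead of the weights. Let us state the answer for $\Theta(t)=t^\theta$ when
$E$ is a Lebesgue, Morrey or Campanato space on cubes. Assume only that the
tails are positive and finite, and exclude the case $u_0=u_1$, $W_0\sim W_1$,
in which the two given spaces coincide. Then
\[
 (\dB_{w_0}^{u_0}(E),\dB_{w_1}^{u_1}(E))_{\theta,u}=\dB_w^v(E)
\]
\emph{if and only if} $v=u$, $W\sim W_0^{1-\theta}W_1^{\theta}$, and
\[
 \frac1u=\frac{1-\theta}{u_0}+\frac{\theta}{u_1}
 \qquad\text{or}\qquad \text{$W_0$ and $W_1$ are separated.}
\]
Separation means that $W_0W_1$ takes boundedly many dyadic sizes on each set
where $W_0/W_1$ has one dyadic size. Theorem~\ref{thm:iff} gives the criterion
for every $\Theta\in\iTheta$, and Theorem~\ref{thm:norm} gives the
interpolation quasi-norm explicitly, whether or not the criterion holds. Both
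rest on a formula for the $K$-functional (Theorem~\ref{thm:K}), for which a
decomposition property of $E$ is also necessary (Proposition~\ref{prop:nec}).
As in \cite{NS}, the family $E$ is the same at both ends. For limiting
parameters $\Theta\notin\iTheta$ the $K$-functional formula still applies, but
we give no criterion.

Several of our tools have known origins. $K$-functionals on cones of monotone
functions were studied in \cite{CEP,CM}. Discretization by level sets was used
for Lorentz-type spaces by Cerd\`a, Coll and Mart\'{\i}n~\cite{CCM}, and
discretization by the tail of a weight is the blocking technique~\cite{GE}.
The formulas for weighted sequence spaces in Lemma~\ref{lem:Z} are those of
Gilbert~\cite{Gilbert} and Freitag~\cite{Freitag}, with a function parameter
as in \cite{Persson}. We prove these tools in the form needed. The main step
is to show that a single partition, determined by the product $W_0W_1$,
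reduces the problem to weighted sequence spaces for every pair of weights.

Section~\ref{s:def} fixes the notation. The results are stated in
Section~\ref{s:main} and proved in Section~\ref{s:proof}.
Section~\ref{s:bdd} contains the application to operators.

\section{Notation and definitions}\label{s:def}

We write $A\ls B$ for $A\le CB$, and $A\sim B$ for $A\ls B\ls A$. Both sides
may be infinite. Equality of spaces includes equivalence of the quasi-norms.
We put $1/\infty=0$, $0\cdot\infty=0$ and $\inf\emptyset=\infty$. A positive
function $w$ is almost increasing (decreasing) if $w(r)\ls w(s)$
($w(r)\gs w(s)$) for $r\le s$. It is doubling if $w(r)\sim w(s)$ for
$r\le s\le2r$.

Let $E_Q$ be the space of measurable $f$ on $\R^n$ with $f|_{Q_r}\in E(Q_r)$
for every $r$. The quasi-norms may vanish on nonzero functions, such as
constants. We always assume that their quasi-triangle constants are bounded,
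and that the \emph{restriction property} $\|f\|_{E(Q_t)}\ls\|f\|_{E(Q_r)}$,
$t<r$, holds. Put
\[
 [f]_r=\sup_{0<t<r}\|f\|_{E(Q_t)},\qquad 0<r\le\infty .
\]
The function $[f]:r\mapsto[f]_r$ is finite, nondecreasing and left-continuous
on $(0,\infty)$, and $[f]_r\sim\|f\|_{E(Q_r)}$ at its points of continuity.
So we use $[f]_r$ in place of $\|f\|_{E(Q_r)}$ in \eqref{norm}. By the
Aoki--Rolewicz theorem there is $\eta\in(0,1]$ such that, for finite sums and
uniformly in $r$,
\begin{equation}\label{AR}
 \Big[\sum_kf_k\Big]_r\ls\big\|([f_k]_r)_k\big\|_{\ell^\eta}.
\end{equation}
We consider three further properties of $E$. Here $\gamma\ge1$, and $C$
depends only on $E$.
\begin{itemize}
\item[(D$_\gamma$)] For $f\in E_Q$ and $0<r<\infty$ there is $h\in E_Q$ with
$[f-h]_{r/\gamma}=0$ and $[h]_\infty\le C[f]_r$.
\item[(C)] If $(f_m)\subset E_Q$ is a Cauchy sequence for every $[\,\cdot\,]_r$,
$r<\infty$, then there is $f\in E_Q$ with $[f-f_m]_r\to0$ for every
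$r<\infty$.
\item[(N)] For $0<r<s<\infty$ there is $g\in E_Q$ with $[g]_r=0$ and
$1\le[g]_s\le[g]_\infty\le C$.
\end{itemize}
The decomposition property of \cite{NS} gives $f=f_0^s+f_1^s$ with
$[f_0^s]_\infty\ls\|f\|_{E(Q_{as})}$ and $[f_1^s]_{cs}=0$, for fixed $a\ge1$
and $c>0$. It therefore implies (D$_\gamma$), with $h=f_0^{r/(2a)}$ and
$\gamma=\max(1,2a/c)$. The nondegeneracy condition (N) is used only to prove
necessity.

\begin{defn}
Let $w:(0,\infty)\to[0,\infty)$ be measurable and $u\in(0,\infty]$. The
\emph{tail} of $(w,u)$ is $W(r)=\|w\|_{L^u((r,\infty),dt/t)}$,
$0\le r\le\infty$, with $W(\infty)=0$. The pair is \emph{admissible} if
$0<W(r)<\infty$ for $0<r<\infty$.
\end{defn}

A tail is nonincreasing and right-continuous on $[0,\infty)$. We write
$\|F\|_{w,u}=\|wF\|_{L^u((0,\infty),dr/r)}$. Since weights may vanish,
$B_w^u(E)$ is the space $\dB^u_{w\chi_{[1,\infty)}}(E)$. Thus every result
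below covers the non-homogeneous spaces.

The class $\iTheta$ consists of the measurable
$\Theta:(0,\infty)\to(0,\infty)$ such that
$\Theta(st)\ls\max(s^\epsilon,s^{1-\epsilon})\Theta(t)$ for some
$\epsilon\in(0,1/2]$ and all $s,t>0$. Put $\Phi(a,b)=a\,\Theta(b/a)$. Then
\begin{equation}\label{Phi}
 \Phi(\xi a,\zeta b)\ls
 \max(\xi^{1-\epsilon}\zeta^{\epsilon},\xi^{\epsilon}\zeta^{1-\epsilon})\,
 \Phi(a,b),\qquad \xi,\zeta,a,b>0.
\end{equation}

Let $(w_0,u_0)$ and $(w_1,u_1)$ be admissible, with tails $W_0$ and $W_1$, and
let $A_i=\dB_{w_i}^{u_i}(E)$. For $f\in E_Q$ and $t>0$ put
\begin{align*}
 K(t,f)&=\inf\{\|f_0\|_{A_0}+t\|f_1\|_{A_1}:f=f_0+f_1\},\\
 K^\up(t,f)&=\inf\{\|F_0\|_{w_0,u_0}+t\|F_1\|_{w_1,u_1}:[f]\le F_0+F_1\},
\end{align*}
where $F_0,F_1:(0,\infty)\to[0,\infty]$ are nondecreasing. The space
$X=(A_0,A_1,\Theta)_u$ has the quasi-norm
\[
 \|f\|_X=\|\Theta(1/t)K(t,f)\|_{L^u((0,\infty),dt/t)}.
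\]
For $\Theta(t)=t^\theta$, $0<\theta<1$, it is $(A_0,A_1)_{\theta,u}$.

We partition the half-line according to the size of $W_0W_1$. For $j\in\Z$ let
$\rho_j=\inf\{r\ge0:W_0(r)W_1(r)\le2^{-j}\}$ and
\[
 I_j=[\rho_{j-1},\rho_j)=\{r\in[0,\infty):2^{-j}<W_0(r)W_1(r)\le2^{1-j}\}.
\]
Let $J=\{j:I_j\ne\emptyset\}$. For $j\in J$ and $m\in\Z$ put
\begin{gather*}
 a_j=W_0(\rho_{j-1}),\qquad b_j=W_1(\rho_{j-1}),\qquad c_j=\Phi(a_j,b_j),\\
 J_m=\{j\in J:2^m\le a_j/b_j<2^{m+1}\}.
\end{gather*}
Both tails are nonincreasing, so $a_j/2\le W_0\le a_j$ and
$b_j/2\le W_1\le b_j$ on $I_j$. For $i\le j$ in $J$ we have, using
\eqref{Phi} for the last estimate,
\begin{equation}\label{decay}
 a_j\le a_i,\quad b_j\le b_i,\quad a_jb_j\le2^{1-(j-i)}a_ib_i,\quad
 c_j\ls2^{-\epsilon(j-i)}c_i.
\end{equation}

\begin{defn}
The tails $W_0$ and $W_1$ are \emph{separated} if $\sup_m\#J_m<\infty$.
\end{defn}

If $u_0\ne u_1$, define positive numbers $d_j,\mu_j$ and a function $\varphi$
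by
\[
 a_j=d_j\mu_j^{1/u_0},\qquad b_j=d_j\mu_j^{1/u_1},\qquad
 \varphi(s)=\Phi(s^{1/u_0},s^{1/u_1}),
\]
with $\varphi(0)=0$ and $\varphi(\infty)=\infty$. Let
$\mu(D)=\sum_{j\in D}\mu_j$ for $D\subset J$. By \eqref{Phi}, $\varphi$ is
doubling and $\varphi(s)s^{-\delta}$ is almost increasing for some $\delta>0$.
Finally, define the multiplicities $M_j\in[1,\infty]$, $j\in J$, by
\[
 M_j=\begin{cases}
 \#J_m,\ \text{where } j\in J_m,& u_0=u_1,\\
 \mu(\{i\in J:\mu_i\le\mu_j\})/\mu_j,& u_0\ne u_1.
 \end{cases}
\]

\section{Main results}\label{s:main}

The interpolation theorems are proved under the following assumption.
\begin{itemize}
\item[(A)] $E$ satisfies (C) and (D$_\gamma$), the pairs $(w_i,u_i)$ are
admissible, and $W_i(r/\gamma)\ls W_i(r)$ for $r>0$ and $i=0,1$.
\end{itemize}
The last condition is void when $\gamma=1$. We show in Subsection~\ref{ss:MCL}
that $\gamma=1$ is possible for the usual families, so that the weights are
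then arbitrary.

\subsection{Interpolation}

\begin{thm}\label{thm:K}
Assume {\rm(A)}. For $f\in E_Q$ let $r_k=\inf\{r>0:[f]_r>2^k\}$, $k\in\Z$.
Then, for all $t>0$,
\begin{multline}\label{K}
 K(t,f)\sim K^\up(t,f)\\
 \sim\inf_{S\subset\Z}\Big(\big\|(2^kW_0(r_k))_k\big\|_{\ell^{u_0}(S)}
 +t\big\|(2^kW_1(r_k))_k\big\|_{\ell^{u_1}(\Z\setminus S)}\Big).
\end{multline}
In particular, if $u_0=u_1$, then
$K(t,f)\sim\|(2^k\min(W_0(r_k),tW_1(r_k)))_k\|_{\ell^{u_0}}$.
If $\gamma=1$, the constants do not depend on the weights.
\end{thm}

\begin{thm}\label{thm:norm}
Assume {\rm(A)}. Let $\Theta\in\iTheta$, $u\in(0,\infty]$,
$X=(A_0,A_1,\Theta)_u$ and $f\in E_Q$. If $u_0=u_1$, then
\[
 \|f\|_X\sim
 \Big\|\Big(\big\|(c_j[f]_{\rho_j})_j\big\|_{\ell^{u_0}(J_m)}\Big)_{m\in\Z}
 \Big\|_{\ell^u}.
\]
If $u_0\ne u_1$, then
\[
 \|f\|_X\sim
 \Big\|\Big(2^k\varphi\big(\mu(\{j\in J:d_j[f]_{\rho_j}>2^k\})\big)
 \Big)_{k\in\Z}\Big\|_{\ell^u}.
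\]
\end{thm}

Our main theorem decides when $X$ belongs to the scale.

\begin{thm}\label{thm:iff}
Assume {\rm(A)} and {\rm(N)}. Let $\Theta\in\iTheta$ and $u\in(0,\infty]$, and
let $(w,v)$ be an admissible pair with tail $W$. Then
\begin{equation}\label{identity}
 (\dB_{w_0}^{u_0}(E),\dB_{w_1}^{u_1}(E),\Theta)_u=\dB_w^v(E)
\end{equation}
if and only if
\begin{equation}\label{tail}
 W\sim W_0\,\Theta(W_1/W_0)\quad\text{on }(0,\infty)
\end{equation}
and one of the following holds.
\begin{enumerate}
\item $v=u$ and, uniformly for $j\in J$ and real $s$ with $1\le s\le M_j$,
\begin{equation}\label{crit}
 \Phi(s^{1/u_0}a_j,s^{1/u_1}b_j)\sim s^{1/u}\,\Phi(a_j,b_j).
\end{equation}
\item $v=u_0=u_1$ and $W_0\sim W_1$.
\end{enumerate}
The ``if'' part does not require {\rm(N)}.
\end{thm}

\begin{cor}\label{cor:main}
Assume {\rm(A)}. Let $\Theta\in\iTheta$, and let $(w,u)$ be admissible and
satisfy \eqref{tail}.
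\begin{enumerate}
\item If $W_0$ and $W_1$ are separated, then
$(A_0,A_1,\Theta)_u=\dB_w^u(E)$.
\item Let $\Theta(t)=t^\theta$. If $1/u=(1-\theta)/u_0+\theta/u_1$, then
$(A_0,A_1)_{\theta,u}=\dB_w^u(E)$. For any other $u$, under {\rm(N)}, this
identity holds if and only if $W_0$ and $W_1$ are separated.
\end{enumerate}
\end{cor}

\begin{proof}
Separation is equivalent to $\sup_jM_j<\infty$. This is the definition if
$u_0=u_1$. Otherwise $\mu_j\sim2^{m/(1/u_0-1/u_1)}$ on $J_m$. Hence separation
bounds $M_j$ by a geometric series. Conversely, if $j$ maximizes $\mu_j$ on a
finite set $D\subset J_m$, then $M_j\gs\#D$.

For bounded $s$, \eqref{crit} follows from \eqref{Phi}. For
$\Theta(t)=t^\theta$ it reads $s^{(1-\theta)/u_0+\theta/u_1}\sim s^{1/u}$.
Both assertions now follow from Theorem~\ref{thm:iff}.
\end{proof}

The decomposition hypothesis in Theorem~\ref{thm:K} cannot be dropped.

\begin{prop}\label{prop:nec}
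Let $E$ satisfy {\rm(C)}, and let $u_0=u_1=\infty$. Suppose that
$K(1,f)\le CK^\up(1,f)$ for all $f\in E_Q$ and all admissible weights, with
one constant $C$. Then $E$ satisfies {\rm(D$_1$)}.
\end{prop}

\begin{rem}
A pair $(w,u)$ satisfying \eqref{tail} is usually easy to find. If $u=\infty$,
take $w=\Phi(W_0,W_1)$. Let $u<\infty$, and suppose that $W_0W_1$ tends to $0$
at infinity and is continuous or doubling. This is automatic if
$u_0,u_1<\infty$. Then $J$ is unbounded above and has bounded gaps. By
\eqref{decay}, any $w$ with $\|w\|_{L^u(I_j,dr/r)}=c_j$ for $j\in J$ will do.
\end{rem}

\begin{rem}\label{rem:sep}
Let $W_0,W_1$ be doubling, and put
$G_m=\{r>0:2^m\le W_0(r)/W_1(r)<2^{m+1}\}$. Then the condition
\begin{equation}\label{G}
 \sup_m\int_{G_m}\frac{dr}r<\infty
\end{equation}
implies separation. Indeed, choose $0<s_j\in I_j$ for $j\in J_m$. On
$[s_j,2s_j]$ we have $W_0W_1\sim2^{-j}$ and $W_0/W_1\sim2^m$. So these
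intervals have bounded overlap and lie in boundedly many of the sets $G_{m'}$.

If moreover $r^\delta W_0(r)W_1(r)$ is almost decreasing for some $\delta>0$,
then separation implies \eqref{G}. In that case $\int_{I_j}dr/r\ls1$, and
$G_m$ is covered by the $I_j$ with $j\in J_{m-1}\cup J_m\cup J_{m+1}$. For
non-homogeneous spaces the same statements hold with $r$ restricted to
$[1,\infty)$.
\end{rem}

\begin{rem}\label{rem:NS}
Under (H1)--(H3) we have $W_i\sim w_i$, and each $G_m$ lies in an interval of
bounded logarithmic length. By \eqref{Phi}, $w=\Phi(w_0,w_1)$ is doubling and
$w(r)r^{\delta'}$ is almost decreasing for some $\delta'>0$. Hence $W\sim w$,
and Corollary~\ref{cor:main}\,(i) gives \eqref{NS}. Property (C) is not needed
in this case, see Remark~\ref{rem:C}.

The non-homogeneous case follows in the same way. There \cite{NS} integrates
the $K$-functional over $t\ge1$ only. With the indices ordered as displayed in
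(H3) this makes no difference, because $A_0\subset A_1$ and so
$K(t,f)\ls tK(1,f)$. In the opposite order the truncated quasi-norm is
equivalent to that of $A_0$, so the full range of $t$ has to be used.
\end{rem}

In the following examples $E$ satisfies (C), (D$_1$) and (N), and
$\Theta(t)=t^\theta$.

\begin{exmp}
Let $w_0(r)=(\log er)^{-\beta-1/u_0}$ and $w_1(r)=r^{-\sigma}$ for $r\ge1$,
with $\beta,\sigma>0$. Then $W_0(r)\sim(\log er)^{-\beta}$ and \eqref{G}
holds. For all $u_0,u_1,u$,
\[
 (B_{w_0}^{u_0}(E),B_{w_1}^{u_1}(E))_{\theta,u}=B_w^u(E),\qquad
 w(r)=r^{-\theta\sigma}(\log er)^{-(1-\theta)\beta}.
\]
If $u_0<\infty$, the weight $w_0^{1-\theta}w_1^\theta$ of \eqref{NS} violates
\eqref{tail} and gives a different space.
\end{exmp}

\begin{exmp}
Let $w_0(r)=r^{-2}$ and $w_1(r)=\min(r^{-1},r^{-3})$ for $r>0$. The quotient
$\max(r,1/r)$ is not almost monotone, but \eqref{G} holds. So \eqref{NS} is
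true for all exponents. The non-doubling weights
$w_i(r)=r^{1/u_i}e^{-\sigma_ir}$, with distinct $\sigma_0,\sigma_1>0$, also
have separated tails. They give
$w(r)=r^{1/u}e^{-((1-\theta)\sigma_0+\theta\sigma_1)r}$.
\end{exmp}

\begin{exmp}
Let $w_0(r)=r^{-\sigma}$ and $w_1(r)=r^{-\sigma}\exp(-(\log r)^\beta)$ for
$r\ge1$, with $\sigma>0$ and $0<\beta<1$. By Remark~\ref{rem:sep} the tails
are not separated. Hence $(B_{w_0}^{u_0}(E),B_{w_1}^{u_1}(E))_{\theta,u}$
equals $B_w^v(E)$ for some admissible $(w,v)$ exactly when
$1/u=(1-\theta)/u_0+\theta/u_1$.
\end{exmp}

\subsection{Morrey, Campanato and Lipschitz spaces}\label{ss:MCL}

Here $Q_r=(-r,r)^n$. For $1\le p<\infty$ the Morrey norm is
\[
 \|f\|_{L_{p,\lambda}(Q_r)}
 =\sup_{Q=x+Q_s\subset Q_r}s^{-\lambda}|Q|^{-1/p}\|f\|_{L^p(Q)}.
\]
The weak Morrey space $WL_{p,\lambda}$ is obtained by using weak $L^p$. The
Campanato space $\cL_{p,\lambda}$ is obtained by subtracting from $f$ its mean
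over $Q$. Recall that $\cL_{p,0}=\mathrm{BMO}$ and
$\cL_{p,\lambda}=\mathrm{Lip}_\lambda$ for $0<\lambda\le1$.

\begin{prop}\label{prop:E}
The following families satisfy {\rm(C)}, {\rm(D$_1$)} and {\rm(N)}: $L^p$ with
$0<p\le\infty$; $L_{p,\lambda}$ and $WL_{p,\lambda}$ with
$-n/p\le\lambda\le0$; and $\cL_{p,\lambda}$ with $-n/p\le\lambda\le1$.
\end{prop}

\begin{proof}
Each $E(Q_r)$ is complete, and the limits on different cubes agree. In the
Campanato case one first normalizes the mean over $Q_1$ to be $0$. This gives
(C). Exhausting cubes from inside shows that $[f]_r=\|f\|_{E(Q_r)}$.

For $L^p$, (D$_1$) holds with $h=f\chi_{Q_r}$. The other families have the
decomposition property \cite[Subsection~3.2]{NS}, hence (D$_\gamma$) for some
$\gamma$. Let $\pi:\R^n\to\overline{Q_r}$ act on each coordinate by the
$4r$-periodic function equal to $s$ on $[-r,r]$ and to $2r-s$ on $[r,3r]$. Fix
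$L\ge1$. A cube $Q=x+Q_s\subset Q_{Lr}$ is mapped into the closure of a cube
$Q'=x'+Q_{\min(s,r)}\subset Q_r$, and
$|Q\cap\pi^{-1}(G)|\le C_L|Q'\cap G|$ for measurable $G$. Therefore
$[f\circ\pi]_{Lr}\le C'_L[f]_r$. In the Campanato case, compare $f\circ\pi$ on
$Q$ with the mean of $f$ over $Q'$. Now apply (D$_\gamma$) to $f\circ\pi$ at
the radius $\gamma r$. Since $f\circ\pi=f$ on $Q_r$, we obtain (D$_1$).

For (N), take a nonzero smooth function with compact support in
$Q_s\setminus\overline{Q_r}$, apply (D$_1$) at the radius $s$, and normalize.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{The $K$-functional}

For nondecreasing $F:(0,\infty)\to[0,\infty]$ let
$r_k(F)=\inf\{r>0:F(r)>2^k\}$. For $F=[f]$ we write $r_k$, as before. By
left-continuity,
\begin{equation}\label{level}
 [f]_r>2^k\iff r>r_k\qquad(0<r\le\infty).
\end{equation}

\begin{lem}\label{lem:level}
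Let $(w,u)$ be admissible, $q\in(0,\infty]$ and $s_k\in[0,\infty]$, $k\in\Z$.
Then
\[
 \Big\|\,\big\|(2^k\chi_{(s_k,\infty)})_k\big\|_{\ell^q}\Big\|_{w,u}
 \sim\big\|(2^kW(s_k))_k\big\|_{\ell^u},
\]
with constants depending only on $q$ and $u$. In particular,
$\|F\|_{w,u}\sim\|(2^kW(r_k(F)))_k\|_{\ell^u}$ for nondecreasing $F$.
\end{lem}

\begin{proof}
The $\ell^q$-quasi-norm of any subfamily of $(2^k)$ is comparable to its
supremum. So we may take $q=u$, and then the two sides are equal by Fubini's
theorem, or by interchanging suprema. The last assertion follows from
$F\sim\sup_k2^k\chi_{(r_k(F),\infty)}$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Denote the infimum over $S$ in \eqref{K} by $H(t)$.

\Part{1} Proof of $H\ls K^\up\ls K$.
If $f=f_0+f_1$, then $[f]\ls[f_0]+[f_1]$. Hence $K^\up\ls K$. If
$[f]\le F_0+F_1$, then $r_k\ge\min(r_{k-1}(F_0),r_{k-1}(F_1))$. Let
$S=\{k:r_k\ge r_{k-1}(F_0)\}$. Then $W_0(r_k)\le W_0(r_{k-1}(F_0))$ on $S$,
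and $W_1(r_k)\le W_1(r_{k-1}(F_1))$ off $S$. Lemma~\ref{lem:level} gives
$H\ls K^\up$.

\Part{2} Proof of $K\ls H$.
Let $h_k=0$ if $r_k=0$, and $h_k=f$ if $r_k=\infty$. Otherwise let $h_k$ be
given by (D$_\gamma$) at the radius $r_k$. In all cases $[h_k]_\infty\ls2^k$
by \eqref{level}, and $[f-h_k]_r=0$ for $0<r\le r_k/\gamma$. Since
$r_k\le r_{k+1}$, the functions $g_k=h_{k+1}-h_k$ satisfy
\begin{equation}\label{gk}
 [g_k]\ls2^k\chi_{(r_k/\gamma,\infty)}.
\end{equation}
Also $r_k\to\infty$ as $k\to\infty$, because $[f]$ is finite. Hence, for every
$r<\infty$, we have $\sum_k[g_k]_r^\eta<\infty$, and
$\sum_{-m\le k<m}g_k=h_m-h_{-m}$ tends to $f$ with respect to $[\,\cdot\,]_r$.

Let $S\subset\Z$. By \eqref{AR} and (C), the series $\sum_{k\in S}g_k$
converges to some $f_0\in E_Q$. Then $\sum_{k\notin S}g_k$ converges to
$f_1=f-f_0$. By \eqref{AR} and \eqref{gk},
\[
 [f_0]\ls\big\|(2^k\chi_{(r_k/\gamma,\infty)})_k\big\|_{\ell^\eta(S)}.
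\]
Apply Lemma~\ref{lem:level} with $s_k=r_k/\gamma$ on $S$ and $s_k=\infty$ off
$S$. Using (A), we get
\[
 \|f_0\|_{A_0}\ls\big\|(2^kW_0(r_k/\gamma))_k\big\|_{\ell^{u_0}(S)}
 \ls\big\|(2^kW_0(r_k))_k\big\|_{\ell^{u_0}(S)}.
\]
The same argument applies to $f_1$, so $K\ls H$.

If $u_0=u_1$, the set $S=\{k:W_0(r_k)\le tW_1(r_k)\}$ is optimal up to a
constant. This gives the stated special case.
\end{proof}

\begin{rem}\label{rem:C}
Property (C) is not needed if $S$ contains all $k<-m$ and no $k\ge m$, since
the ends of the series then telescope. Under (H1)--(H3), with the indices
ordered as displayed, such sets suffice. To see this, let $S$ give a finite
value in \eqref{K}. Put $F_0=\sup_{k\in S}2^k\chi_{(r_k,\infty)}$, and define
$F_1$ likewise with $\Z\setminus S$. The functions $W_iF_i$ are bounded. So
$w_0F_1\ls r^\delta$ near $0$ and $w_1F_0\ls r^{-\delta}$ near $\infty$, and
therefore
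\[
 \|\min(F_1,2^{-m})\|_{w_0,u_0}+t\|F_0\chi_{(r_m,\infty)}\|_{w_1,u_1}\to0
 \qquad(m\to\infty).
\]
By Lemma~\ref{lem:level} this quantity controls the cost of adding all $k<-m$
to $S$ and removing all $k\ge m$. The proofs of Theorems~\ref{thm:norm} and
\ref{thm:iff} use (C) only through Theorem~\ref{thm:K}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Fix $r$. If $[f]_r=0$, take $h=0$. Otherwise let $w_0=1$, let $w_1=6C$ on
$(0,r]$, and let $w_1(s)=[f]_r/[f]_s$ for $s>r$. The functions $F_0=[f]_r$ and
$F_1=[f]\chi_{(r,\infty)}$ show that $K^\up(1,f)\le2[f]_r$. Hence $f=h_1+f_1$
with $[h_1]_\infty\le3C[f]_r$ and $[f_1]_r\le[f]_r/2$. Repeat this with $f_1$,
and so on. We obtain $h_1,h_2,\dots$ with $[h_l]_\infty\le6C2^{-l}[f]_r$ and
$[f-h_1-\dots-h_l]_r\le2^{-l}[f]_r$. By \eqref{AR} and (C), the sum
$h=\sum_lh_l$ exists and satisfies $[f-h]_r=0$ and $[h]_\infty\ls[f]_r$.
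\end{proof}

\subsection{Reduction to sequences}

For $x=(x_j)_{j\in J}$ with $x_j\in[0,\infty]$ put
\begin{gather*}
 \kappa(t,x)=\inf_{S\subset J}
 \big(\|(a_jx_j)\|_{\ell^{u_0}(S)}+t\|(b_jx_j)\|_{\ell^{u_1}(J\setminus S)}\big),\\
 \|x\|_Z=\|\Theta(1/t)\kappa(t,x)\|_{L^u((0,\infty),dt/t)},\qquad
 x^\up_j=\sup\{x_i:i\in J,\ i\le j\}.
\end{gather*}
The map $x\mapsto x^\up$ need not be bounded on either of the weighted spaces
$\ell^{u_0}$ and $\ell^{u_1}$. The next lemma shows that the decay of the
product $a_jb_j$ makes it bounded on $Z$.

\begin{lem}\label{lem:up}
$\|x^\up\|_Z\sim\|x\|_Z$.
\end{lem}

\begin{proof}
Let $q=\min(1,u_0,u_1,u)$. For countably many sequences $x^{(l)}$ we have
\begin{equation}\label{sup}
 \Big\|\sup_lx^{(l)}\Big\|_Z^q\le2\sum_l\|x^{(l)}\|_Z^q .
\end{equation}
Indeed, given sets $S_l\subset J$, let $y=\sup_lx^{(l)}\chi_{S_l}$ and
$z=\sup_lx^{(l)}\chi_{J\setminus S_l}$. The choice $S=\{j:y_j\ge z_j\}$ gives
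\begin{align*}
 \kappa\Big(t,\sup_lx^{(l)}\Big)^q
 &\le\|(a_jy_j)\|_{\ell^{u_0}}^q+t^q\|(b_jz_j)\|_{\ell^{u_1}}^q\\
 &\le\sum_l\Big(\|(a_jx_j^{(l)})\|_{\ell^{u_0}(S_l)}^q
 +t^q\|(b_jx_j^{(l)})\|_{\ell^{u_1}(J\setminus S_l)}^q\Big).
\end{align*}
So $\kappa(t,\sup_lx^{(l)})^q\le2\sum_l\kappa(t,x^{(l)})^q$, and Minkowski's
inequality in $L^{u/q}$ gives \eqref{sup}.

Let $l\ge0$ be an integer and $\xi=2^{(1-l)/2}$. If $j$ and $j-l$ are in $J$,
then $a_j\le\xi a_{j-l}$ or $b_j\le\xi b_{j-l}$, by \eqref{decay}. Put
$y^{(l)}_j=x_{j-l}$ when the first inequality holds, and $z^{(l)}_j=x_{j-l}$
when the second holds. Let all other entries be $0$. Translating the set $S$
by $l$ and using the monotonicity of $(a_j)$ and $(b_j)$, we get
\[
 \kappa(t,y^{(l)})\le\xi\,\kappa(t/\xi,x),\qquad
 \kappa(t,z^{(l)})\le\kappa(\xi t,x).
\]
Since $\Theta\in\iTheta$, a change of variable yields
\[
 \|y^{(l)}\|_Z+\|z^{(l)}\|_Z\ls\max(\xi^\epsilon,\xi^{1-\epsilon})\|x\|_Z
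 \ls2^{-\epsilon l/2}\|x\|_Z .
\]
As $x\le x^\up=\sup_l\max(y^{(l)},z^{(l)})$, the lemma follows from
\eqref{sup}.
\end{proof}

\begin{lem}\label{lem:min}
Let $(\alpha_k)$ and $(\beta_k)$ be at most countable families of positive
numbers, and let $\Lambda_m=\{k:2^m\le\alpha_k/\beta_k<2^{m+1}\}$. For
$q\in(0,\infty]$ put
$\omega_m=\|(\Phi(\alpha_k,\beta_k))_k\|_{\ell^q(\Lambda_m)}$. Then
\[
 \Big\|\Theta(1/t)\big\|(\min(\alpha_k,t\beta_k))_k\big\|_{\ell^q}
 \Big\|_{L^u((0,\infty),dt/t)}\sim\|(\omega_m)\|_{\ell^u}.
\]
\end{lem}

\begin{proof}
Let $2^l\le t<2^{l+1}$ and $k\in\Lambda_m$. Then
\[
 \Theta(1/t)\min(\alpha_k,t\beta_k)
 \sim\alpha_k\Theta(2^{-l})\min(1,2^{l-m})
 \ls2^{-\epsilon|l-m|}\Phi(\alpha_k,\beta_k),
\]
with equivalence when $l=m$. Hence
\[
 \omega_l\ls\Theta(1/t)\big\|(\min(\alpha_k,t\beta_k))_k\big\|_{\ell^q}
 \ls\sup_m2^{-\epsilon|l-m|/2}\omega_m .
\]
Take the $\ell^u$-quasi-norm in $l$.
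\end{proof}

\begin{lem}\label{lem:Z}
If $u_0=u_1$, then
$\|x\|_Z\sim\big\|(\|(c_jx_j)\|_{\ell^{u_0}(J_m)})_m\big\|_{\ell^u}$.
If $u_0\ne u_1$, then $\|x\|_Z\sim\|(2^k\varphi(m_k))_k\|_{\ell^u}$, where
$m_k=\mu(\{j:d_jx_j>2^k\})$.
\end{lem}

\begin{proof}
If some $x_j$ is infinite, so are all these quantities. Assume that $x$ is
finite. If $u_0=u_1$, then
$\kappa(t,x)\sim\|(\min(a_jx_j,tb_jx_j))_j\|_{\ell^{u_0}}$, and
Lemma~\ref{lem:min} applies.

Let $u_0\ne u_1$ and $y_j=d_jx_j$. The two quasi-norms in the definition of
$\kappa$ are those of $y$ in $L^{u_0}(S,\mu)$ and
$L^{u_1}(J\setminus S,\mu)$. One of $S$ and $J\setminus S$ carries at least
half of the measure of $\{y>2^k\}$. So
\[
 \kappa(t,x)\gs2^k\min(s^{1/u_0},ts^{1/u_1})
 \quad\text{for real $s$ with }0<s\le m_k,
\]
and $\|x\|_Z\gs2^k\varphi(s)$ by Lemma~\ref{lem:min}. Thus both sides are
infinite if some $m_k$ is infinite.

Otherwise, for those $k$ with $m_k>0$, put $\alpha_k=2^km_k^{1/u_0}$ and
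$\beta_k=2^km_k^{1/u_1}$. Let $S$ be the union of the sets
$\{2^k<y\le2^{k+1}\}$ with $\alpha_k\le t\beta_k$. This choice gives the
second inequality in
\[
 \sup_k\min(\alpha_k,t\beta_k)\ls\kappa(t,x)
 \ls\big\|(\min(\alpha_k,t\beta_k))_k\big\|_{\ell^{\min(u_0,u_1)}}.
\]
Apply Lemma~\ref{lem:min} to both ends. On each $\Lambda_m$ the numbers $m_k$
are comparable, so $\Phi(\alpha_k,\beta_k)=2^k\varphi(m_k)$ is comparable to a
fixed multiple of $2^k$. Hence each $\ell^q(\Lambda_m)$-quasi-norm of this
family is comparable to its $\ell^u(\Lambda_m)$-quasi-norm, uniformly in $m$.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $x_j=[f]_{\rho_j}$. By Lemma~\ref{lem:Z} it suffices to prove
\begin{equation}\label{XZ}
 \|f\|_X\sim\|x\|_Z .
\end{equation}

\Part{1} Proof of $\|f\|_X\ls\|x\|_Z$.
We have $\rho_j\to0$ as $j\to-\infty$ and $\rho_j\to\infty$ as $j\to\infty$.
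So the intervals $(\rho_{j-1},\rho_j]$, $j\in J$, cover $(0,\infty)$, and
\begin{equation}\label{major}
 [f]\le\sup_{j\in J}x_j\chi_{(\rho_{j-1},\infty)}.
\end{equation}
For $S\subset J$, let $F_0$ and $F_1$ be this supremum taken over $S$ and over
$J\setminus S$. They are nondecreasing, and
\[
 \|F_0\|_{w_0,u_0}\le\|(a_jx_j)\|_{\ell^{u_0}(S)},\qquad
 \|F_1\|_{w_1,u_1}\le\|(b_jx_j)\|_{\ell^{u_1}(J\setminus S)}.
\]
Theorem~\ref{thm:K} gives $K(t,f)\ls K^\up(t,f)\le\kappa(t,x)$.

\Part{2} Proof of $\|x\|_Z\ls\|f\|_X$.
Let $\|f\|_X<\infty$. By Theorem~\ref{thm:K},
\begin{equation}\label{single}
 K(t,f)\gs2^k\min(W_0(r_k),tW_1(r_k)),\qquad k\in\Z.
\end{equation}
Neither $\Theta(1/t)$ nor $t\Theta(1/t)$ belongs to $L^u((0,\infty),dt/t)$.
So $W_0(r_k)$ and $W_1(r_k)$ are finite, even if $r_k=0$. Hence every finite
$r_k$ lies in some $I_j$.

Put $y_j=\sup\{2^k:r_k\in I_j\}$, with $y_j=0$ if there is no such $k$. By
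\eqref{single}, $y_j<\infty$. Each nonzero $y_j$ is therefore $2^{k(j)}$ with
$r_{k(j)}\in I_j$, and the $k(j)$ are distinct. Since
$a_j\le2W_0(r_{k(j)})$ and $b_j\le2W_1(r_{k(j)})$, formula \eqref{K} gives
$\kappa(t,y)\ls K(t,f)$.

If $x_j>2^k$, then $r_k<\rho_j$ by \eqref{level}, so $r_k\in I_i$ for some
$i\le j$. Thus $x\le2y^\up$. By Lemma~\ref{lem:up},
$\|x\|_Z\ls\|y\|_Z\ls\|f\|_X$.
\end{proof}

\subsection{The criterion}

\begin{lem}\label{lem:B}
If $(w,v)$ is admissible and satisfies \eqref{tail}, then
\[
 \|f\|_{\dB_w^v(E)}\sim\big\|(c_j[f]_{\rho_j})_j\big\|_{\ell^v(J)}.
\]
\end{lem}

\begin{proof}
By \eqref{tail} and right-continuity, $W\sim c_j$ on $I_j$. So the estimate
$\ls$ follows from \eqref{major}. By \eqref{decay},
\[
 \|(c_j)\|_{\ell^v(\{j\in J:\rho_j>r\})}\ls W(r)
\]
for $0<r<\infty$. The same bound holds for $r=0$ by a limit, and trivially for
$r=\infty$. By \eqref{level},
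$[f]_{\rho_j}\le2\|(2^k)\|_{\ell^v(\{k:r_k<\rho_j\})}$. Interchanging $j$ and
$k$ and using Lemma~\ref{lem:level}, we obtain
\[
 \big\|(c_j[f]_{\rho_j})_j\big\|_{\ell^v}
 \ls\big\|(2^kW(r_k))_k\big\|_{\ell^v}\sim\|f\|_{\dB_w^v(E)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:crit}
If {\rm(i)} or {\rm(ii)} of Theorem~\ref{thm:iff} holds, then
\begin{equation}\label{Zl}
 \|x\|_Z\sim\|(c_jx_j)\|_{\ell^v(J)}
\end{equation}
for all $x$. Conversely, if $J$ is infinite and \eqref{Zl} holds for all
finitely supported finite $x$, then {\rm(i)} or {\rm(ii)} holds.
\end{lem}

\begin{proof}
\Part{1} The case $u_0=u_1$.
Use Lemma~\ref{lem:Z}. Test first on sequences with at most one nonzero entry
in each $J_m$, and then on sequences supported in one $J_m$. This shows that
\eqref{Zl} requires both of the following, which together are clearly also
sufficient:
\begin{itemize}
\item[(a)] $v=u$, or only finitely many $J_m$ are nonempty;
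\item[(b)] $v=u_0$, or $\sup_m\#J_m<\infty$.
\end{itemize}
Finitely many $J_m$ are nonempty exactly when $W_0\sim W_1$. Also
\eqref{crit} says that $u=u_0$ or $\sup_m\#J_m<\infty$. So each of (i) and
(ii) implies (a) and (b). Conversely, (a) and (b) give (i) if $v=u$. They give
(ii) if $v\ne u$ and $J$ is infinite, since some $J_m$ is then infinite.

\smallskip
From now on let $u_0\ne u_1$ and $y_j=d_jx_j$, so that
$c_jx_j=\varphi(\mu_j)y_j$. Consider the condition
\begin{equation}\label{add}
 \varphi(\mu(D))\sim\|(\varphi(\mu_j))_j\|_{\ell^v(D)}
 \quad\text{for all finite }D\subset J.
\end{equation}

\Part{2} Reduction of \eqref{Zl} to \eqref{add} with $v=u$.
Assume \eqref{add} and $v=u$. By a limit, \eqref{add} holds for all
$D\subset J$. Lemma~\ref{lem:Z} and an interchange of $j$ and $k$ give
\[
 \|x\|_Z\sim
 \Big\|\big(2^k\|(\varphi(\mu_j))_j\|_{\ell^u(\{y>2^k\})}\big)_k\Big\|_{\ell^u}
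 \sim\|(\varphi(\mu_j)y_j)_j\|_{\ell^u},
\]
which is \eqref{Zl}.

Conversely, \eqref{Zl} with $y=\chi_D$ gives \eqref{add}. We show that it
forces $v=u$ when $J$ is infinite. Fix $L\ge2$ such that
$\varphi(s')\ge2\varphi(s)$ for $s'\ge Ls$. Either $\inf_j\mu_j=0$ or
$\mu(J)=\infty$. In both cases, for every $N$ there are disjoint nonempty
finite sets $D_1,\dots,D_N$ with $\mu(D_{l+1})\ge L\mu(D_l)$. Choose integers
$k_l$ with $1\le2^{k_l}\varphi(\mu(D_l))<2$. Then $k_1>\dots>k_N$. Put
$k_{N+1}=-\infty$ and $y=\sum_l2^{k_l}\chi_{D_l}$. We have
$\mu(\{y>2^k\})\sim\mu(D_l)$ for $k_{l+1}\le k<k_l$. Hence
$\|x\|_Z\sim N^{1/u}$ by Lemma~\ref{lem:Z}, whereas
$\|(c_jx_j)\|_{\ell^v}\sim N^{1/v}$ by \eqref{add}. So $v=u$.

\smallskip
It remains to show that \eqref{add} with $v=u$ is equivalent to \eqref{crit}.
The latter can be written as
\begin{equation}\label{lin}
 \varphi(s\mu_j)\sim s^{1/u}\varphi(\mu_j),\qquad 1\le s\le M_j,\ s<\infty.
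\end{equation}

\Part{3} Proof of \eqref{add}\,$\Rightarrow$\,\eqref{lin}.
Since $\varphi$ is doubling, we may assume $s\ge2$. Let
$N=\lfloor s/2\rfloor$. The set $\{i:\mu_i\le\mu_j\}$ has measure at least
$2N\mu_j$, and its points have mass at most $\mu_j$. So we can select from it,
one after another, disjoint finite sets $D_1,\dots,D_N$ with
$\mu_j\le\mu(D_l)<2\mu_j$. Apply \eqref{add} to their union and to each of
them. This gives
\[
 \varphi(s\mu_j)\sim\big\|(\varphi(\mu(D_l)))_{l=1}^N\big\|_{\ell^u}
 \sim s^{1/u}\varphi(\mu_j).
\]

\Part{4} Proof of \eqref{lin}\,$\Rightarrow$\,\eqref{add}.
Let $D=\{j_1,\dots,j_N\}$ with $\mu_{j_1}\le\dots\le\mu_{j_N}$. Put $T_0=0$
and $T_l=\mu_{j_1}+\dots+\mu_{j_l}$. Then $1\le T_l/\mu_{j_l}\le M_{j_l}$, so
\[
 \varphi(\mu_{j_l})\sim(1-T_{l-1}/T_l)^{1/u}\varphi(T_l).
\]
If $u=\infty$, this proves \eqref{add}, as $\varphi$ is almost increasing. Let
$u<\infty$. The growth properties of $\varphi$ give
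$\int_0^T\varphi(s)^u\,ds/s\sim\int_{T/2}^T\varphi(s)^u\,ds/s\sim\varphi(T)^u$.
Treating the cases $T_{l-1}\ge T_l/2$ and $T_{l-1}<T_l/2$ separately, we find
\[
 (1-T_{l-1}/T_l)\varphi(T_l)^u\sim\int_{T_{l-1}}^{T_l}\varphi(s)^u\,\frac{ds}s .
\]
Summing over $l$ yields $\sum_l\varphi(\mu_{j_l})^u\sim\varphi(T_N)^u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Sufficiency follows from \eqref{XZ} and Lemmas~\ref{lem:crit} and
\ref{lem:B}. For necessity, assume \eqref{identity} and (N).

\Part{1} Proof of \eqref{tail}.
Let $r>0$. By right-continuity there is $s>r$ at which each of $W,W_0,W_1$ is
at least half of its value at $r$. The function $g$ of (N) satisfies
$\chi_{(s,\infty)}\le[g]\le C\chi_{(r,\infty)}$. So
$\|g\|_{\dB_w^v(E)}\sim W(r)$ and $\|g\|_{A_i}\sim W_i(r)$. Together with
\eqref{single} for $k=-1$, this gives $K(t,g)\sim\min(W_0(r),tW_1(r))$. By
Lemma~\ref{lem:min}, $\|g\|_X\sim\Phi(W_0(r),W_1(r))$. This proves
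\eqref{tail}.

\Part{2} Proof of (i) or (ii).
If $J$ is finite, then $W_0\sim W_1\sim W\sim1$. A tail with a finite exponent
tends to $0$ at infinity. So $u_0=u_1=v=\infty$, and (ii) holds.

Let $J$ be infinite. By (N), for each $j\in J$ there is $g_j\in E_Q$ such
that, for $i\in J$,
\[
 [g_j]_{\rho_i}=0\quad(i<j),\qquad 1\le[g_j]_{\rho_i}\le C\quad(i\ge j).
\]
Let $x\ne0$ be finite and finitely supported, and let $L\ge2$. Let $j_1$ be
the first index with $x_{j_1}>0$. Let $j_{l+1}$ be the first index with
$x_{j_{l+1}}>Lx_{j_l}$, as long as there is one. The process stops at some
$j_N$, and we put $j_{N+1}=\infty$. Define $f=\sum_{l=1}^Nx_{j_l}g_{j_l}$.

For $j\in J$ with $j<j_1$ we have $[f]_{\rho_j}=x_j^\up=0$. For
$j_l\le j<j_{l+1}$ we have $x_{j_l}\le x_j^\up\le Lx_{j_l}$, and \eqref{AR}
gives
\[
 [f-x_{j_l}g_{j_l}]_{\rho_j}\le C'x_{j_l}/L,
\]
where $C'$ depends only on $E$. Fix $L$ large, depending only on $E$. The
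quasi-triangle inequality then gives $[f]_{\rho_j}\sim x_j^\up$ for all
$j\in J$. Using Lemma~\ref{lem:up}, \eqref{XZ}, \eqref{identity},
Lemma~\ref{lem:B} and the decay of $c_j$ in \eqref{decay}, in this order, we
get
\[
 \|x\|_Z\sim\|x^\up\|_Z\sim\|f\|_X\sim\|f\|_{\dB_w^v(E)}
 \sim\|(c_jx_j^\up)\|_{\ell^v}\sim\|(c_jx_j)\|_{\ell^v}.
\]
Lemma~\ref{lem:crit} now gives (i) or (ii).
\end{proof}

\section{Boundedness of linear and sublinear operators}\label{s:bdd}

The applications in \cite[Section~5]{NS} concern weights that decay at least
like a power. Theorem~\ref{thm:K} removes this restriction. We write
$\dB_\sigma(E)$ for $\dB_w^\infty(E)$ with $w(r)=r^{-\sigma}$. For a second
family $E'$ we denote the local quasi-norms by $[\,\cdot\,]'_r$.

\begin{thm}\label{thm:T}
Let $E$ satisfy {\rm(C)} and {\rm(D$_\gamma$)} for some $\gamma$, and let
$\sigma>0$. Let $T:\dB_0(E)+\dB_\sigma(E)\to E'_Q$ satisfy
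$[T(f+g)]'_r\ls[Tf]'_r+[Tg]'_r$. Assume that $T$ is bounded from $\dB_0(E)$ to
$\dB_0(E')$ and from $\dB_\sigma(E)$ to $\dB_\sigma(E')$. Then $T$ is bounded
from $\dB_w^u(E)$ to $\dB_w^u(E')$ for every admissible pair $(w,u)$ such that
\begin{equation}\label{Bp}
 \|r^\sigma w(r)\|_{L^u((0,s),dr/r)}\ls s^\sigma W(s),\qquad 0<s<\infty.
\end{equation}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:K} to $(\dB_0(E),\dB_\sigma(E))$. It gives
$K(r^\sigma,f)\sim\sup_k2^k\min(1,(r/r_k)^\sigma)$, with $r/0=\infty$. By
\eqref{Bp} and Lemma~\ref{lem:level},
\begin{align*}
 \|K(r^\sigma,f)\|_{w,u}
 &\ls\Big\|\big(2^k\|\min(1,(r/r_k)^\sigma)\|_{w,u}\big)_k\Big\|_{\ell^u}\\
 &\ls\big\|(2^kW(r_k))_k\big\|_{\ell^u}\sim\|f\|_{\dB_w^u(E)}.
\end{align*}
In particular $\dB_w^u(E)\subset\dB_0(E)+\dB_\sigma(E)$. The hypotheses on $T$
give $[Tf]'_r\ls K(r^\sigma,f)$, which completes the proof.
\end{proof}

Condition \eqref{Bp} is an analogue of the condition of Ari\~no and
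Muckenhoupt~\cite{ArMu}. It cannot be weakened, as we now show for the
fractional maximal operator
\[
 M_\alpha f(x)=\sup_{Q\ni x}|Q|^{\alpha/n-1}\int_Q|f(y)|\,dy,
 \qquad 0\le\alpha<n,
\]
where the supremum is over cubes. Let
\begin{equation}\label{par}
\begin{gathered}
 1<p<\infty,\qquad 1\le q<\infty,\qquad -n/p\le\lambda<0,\\
 -n/q\le\nu=\lambda+\alpha<0,\qquad q\le(\lambda/\nu)p.
\end{gathered}
\end{equation}

\begin{thm}[\cite{KMNS}; see {\cite[Theorem~5.1]{NS}}]\label{thm:KMNS}
Under \eqref{par}, $M_\alpha$ is bounded from $\dB_\sigma(L_{p,\lambda})$ to
$\dB_\sigma(L_{q,\nu})$ for $0\le\sigma\le-\nu$.
\end{thm}

\begin{cor}
Assume \eqref{par}, and let $(w,u)$ be admissible. Then $M_\alpha$ is bounded
from $\dB_w^u(L_{p,\lambda})$ to $\dB_w^u(L_{q,\nu})$ if and only if
\eqref{Bp} holds with $\sigma=-\nu$.
\end{cor}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:E} and Theorems~\ref{thm:T} and
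\ref{thm:KMNS}. For necessity let $f=\chi_{Q_{2s}\setminus Q_s}$. Then
$[f]\ls s^{-\lambda}\chi_{(s,\infty)}$, and $M_\alpha f\gs s^\alpha$ on $Q_s$.
So $[M_\alpha f]'_r\gs s^\alpha r^{-\nu}$ for $r<s$. Boundedness therefore
gives $s^\alpha\|r^{-\nu}w(r)\|_{L^u((0,s),dr/r)}\ls s^{-\lambda}W(s)$, which
is \eqref{Bp}.
\end{proof}

For $\lambda=-n/p$ and $\nu=-n/q$ these are local Morrey-type spaces, where
criteria of this kind are known, see \cite{BGGM,BG}.

\end{document}
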